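\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\down}[2]{\lfloor #1\rfloor_{#2}}
\newenvironment{pf}{\begin{proof}}{\qed\end{proof}}

\title{A $(\log n)^{d-2+o(1)}$-Approximation\\ for Generalized Minimum Manhattan Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of the \emph{generalized minimum Manhattan network problem} (GMMN) consists of $n$ pairs of points in $\R^d$. The task is to build a shortest axis-parallel network in which every pair is joined by a path as short as its $L_1$-distance. Das et al.\ approximate GMMN within a factor of $O(\log^{d+1}n)$.

We give a deterministic $O(\log^{d-2}n\,(\log\log n)^2)$-approximation for every fixed $d\ge3$ and arbitrary sets of pairs. In 3D, the ratio drops from $O(\log^4n)$ to $O(\log n\,(\log\log n)^2)$. The guarantee holds against a flow relaxation.

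We also determine the best ratio attainable when each pair is routed without knowledge of the others. For integer pairs at distance at most $D$, it is $\Theta(\log^{d-1}D)$, with or without randomization.
\end{abstract}

\section{Introduction}

A \emph{Manhattan path}, or \emph{M-path}, is a path of axis-parallel segments that is monotone in every coordinate. In the \emph{generalized minimum Manhattan network problem} (GMMN), the input is a set $R$ of $n$ pairs of points in $\R^d$, called \emph{terminals}. A solution is a union of axis-parallel segments that contains an M-path for each pair, and its length is to be minimized. We write $\|N\|$ for the length of a network $N$ and $\opt$ for the optimum.

Two special cases are well known. In the \emph{minimum Manhattan network problem} (MMN), all pairs of a given point set must be connected. In the \emph{rectilinear Steiner arborescence problem}, all pairs share one terminal. We make no assumption on the pairs.

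\paragraph{Previous Work.}

The study of MMN began with Gudmundsson et al.~\cite{GLN}. The problem is NP-hard in the plane~\cite{CGS} and APX-hard in 3D~\cite{MSU}. Chepoi et al.~\cite{CNV} obtained a planar 2-approximation by rounding a linear program, and they proposed GMMN. The first approximation for MMN in every fixed dimension had ratio $O(n^\eps)$~\cite{DGK}.

The work closest to ours is that of Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff~\cite{DFK}. Their $O(\log^{d+1}n)$-approximation for GMMN loses one logarithm for each of $d$ nested median recursions, and another for an arborescence problem at the bottom. In the plane they reach $O(\log n)$ by stabbing the bounding boxes of the pairs with segments. Funke and Seybold~\cite{FS} bound the planar ratio in terms of the diversity of scales in the input, and Khan et al.~\cite{KSW} improve the stabbing step. Masumura et al.~\cite{MOY} solve planar instances exactly if the intersection graph of the boxes is a tree. We know of no published improvement for $d\ge3$.

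\paragraph{Our Contribution.}

We approximate GMMN within $O(\log^{d-2}n\,(\log\log n)^2)$ for every fixed $d\ge3$ (Theorem~\ref{thm:main}). After moving the instance to a grid (Section~\ref{sec:grid}), we treat three dimensions (Section~\ref{sec:3d}). We then show that each further dimension costs a single logarithmic factor (Section~\ref{sec:lift}).

Started from dimension one, the second step alone gives exponent $d-1$, and it routes each pair without looking at the others. No rule of this kind does better (Appendix~\ref{sec:tight}). To reach $d-2$, the pairs have to be coordinated.

In 3D, we coordinate them as follows. A terminal travels towards a stabbing segment through points of coarser and coarser grids. This is cheap as long as there is room to round all coordinates. If the box is flat, however, the height cannot be rounded, and treating each thickness separately would cost another logarithm. We instead let every grid cell inherit a few heights from its parent cell, chosen according to a fractional solution. These heights serve all thicknesses at once.

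Several tools are borrowed. Stabbing was introduced to this problem in~\cite{DFK}, and a flow relaxation was used for MMN in~\cite{CNV}. Passing sparse samples along a tree is reminiscent of fractional cascading~\cite{CG}, and we group levels as in a Fenwick tree~\cite{Fen}. Our piercing lemma is a deterministic variant of the $\eps$-net bounds of Aronov et al.~\cite{AES} and Ezra~\cite{Ezr}; we prove it in Appendix~\ref{sec:pierce}. Running times are discussed in Appendix~\ref{sec:time}.

\section{Grid Instances and Fractional Networks}
\label{sec:grid}

Hidden constants depend only on $d$. We discard pairs whose terminals coincide. The \emph{sides} of a pair $(s,t)$ are the numbers $|t_i-s_i|$, and its \emph{distance} is their sum. Inequalities between points are meant coordinatewise. For a power of two $\delta\ge1$, let $\up{v}{\delta}$ and $\down{v}{\delta}$ be the results of rounding every coordinate of $v$ up and down to a multiple of $\delta$. Note that $\up{\up{v}{\delta}}{2\delta}=\up{v}{2\delta}$, and likewise for rounding down.

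For an integer $L\ge2$, an \emph{$L$-instance} has terminals in $\Z^d$ and pairs of distance at most $2^L$.

\begin{lemma}\label{lem:scale}
At the loss of a factor $2d+1$ in the ratio, GMMN reduces to $L$-instances with $2^L=O(n^2)$.
\end{lemma}
\begin{pf}
Let $\Delta\le\opt$ be the largest distance of a pair. On each axis, move the smallest terminal coordinate to $0$, and stretch each gap $g$ between consecutive terminal coordinates linearly to length $\lceil gn^2/\Delta\rceil$. This map and its inverse preserve M-paths. The new terminals are integral, and the new distances are at most $n^2+2dn$.

An optimum network is a union of $n$ M-paths. Consider a gap $g$ on some axis. The parts of the network that lie in this gap and are parallel to the axis have total length $\lambda\le ng$. After stretching, their length is at most $\lambda n^2/\Delta+n$. There are fewer than $2dn$ gaps, so the new optimum is at most
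\[
n^2\opt/\Delta+2dn^2\le(2d+1)\,n^2\opt/\Delta .
\]
To map a solution back, we discard what lies outside the bounding box of the terminals and apply the inverse map. It multiplies lengths by at most $\Delta/n^2$.
\end{pf}

All weight functions in this paper are nonnegative and have finite support. We write $\mu(U)$ for the weight of a set $U$ and $|\mu|$ for the total weight.

A \emph{fractional network} for an $L$-instance $R$ consists of a weight function $y$ on $\Z^d$ and, for every pair, a random M-path $\pi$ in the unit grid such that
\[
\Pr[v\in\pi]\le y(v)\qquad\text{for all }v\in\Z^d .
\]
Let $\lp(R)$ be the minimum of $|y|$. This is a linear program: each pair sends one unit of monotone flow under the vertex capacities $y$. We have
\begin{equation}\label{eq:lp}
\lp(R)\le2\cdot\opt .
\end{equation}
Indeed, apply the map $v\mapsto\lfloor v+\theta\rfloor$, with $\theta$ uniform in $[0,1)^d$, to the endpoints of all edges of an optimum network. Terminals stay fixed, M-paths become M-paths in the grid, and each edge keeps its length in expectation. Hence some grid solution has at most $\opt$ unit edges, and the indicator function of its vertices proves~\eqref{eq:lp}.

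We often charge grid points to nearby weight as follows.

\begin{lemma}\label{lem:count}
Let $y$ be a fractional network and $\delta\ge1$ a power of two. Suppose that every point of $V\subseteq\delta\Z^d$ is within $L_\infty$-distance $\delta$ of a terminal whose pair has distance at least $\delta$. Then $\delta|V|\le5^d|y|$.
\end{lemma}
\begin{pf}
The cube of radius $2\delta$ around a point of $V$ always contains at least $\delta$ vertices of the random path of such a pair. So its weight is at least $\delta$. No point lies in more than $5^d$ of these cubes.
\end{pf}

Finally, we need two one-dimensional notions. For a weight function $\mu$ on $\Z$ and $\eps>0$, let $T(\mu,\eps)$ consist of the points at which the cumulative weight first reaches $\eps,2\eps,\dots$ This set has at most $|\mu|/\eps$ elements and meets every interval of weight at least $\eps$.

For an integer random variable $Z$ with finitely many values and $0<\alpha\le1$, let $q_\alpha(Z)$ be the least $z$ with $\Pr[Z\le z]\ge\alpha$. This quantile is nondecreasing in $\alpha$ and in $Z$. Since $\Pr[Z<q_\alpha(Z)]<\alpha$, we have
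\begin{equation}\label{eq:quant}
\Pr[\,q_\alpha(Z)\le Z\le q_{\alpha'}(Z)\,]\ge\alpha'-\alpha\qquad\text{for }\alpha\le\alpha' .
\end{equation}

\section{Near-Logarithmic Approximation for Three Dimensions}
\label{sec:3d}

This section is devoted to the following rounding result.

\begin{theorem}\label{thm:3d}
For every $L$-instance $R$ in $\Z^3$, we can compute a solution of length $O(L\log^2L)\cdot\lp(R)$.
\end{theorem}

\subsection{Main Algorithm}

We compute an optimum fractional network $y$. We sort the pairs into constantly many classes, by orientation and by the position of a longest side. The classes are solved separately, and $y$ is a fractional network for each of them. After reflecting and permuting the axes, we may assume that every pair $(s,t)$ satisfies $s\le t$ and that its first side $\lambda=t_1-s_1$ is longest. We call the third coordinate of a point its \emph{height}.

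The algorithm has three steps.
\begin{enumerate}
\item We build a set $S$ of segments parallel to the $x_1$-axis. Each pair is assigned a point $p=(p_2,p_3)$ such that $S$ contains $[s_1,t_1]\times\{p\}$. See Section~\ref{sec:stab}.
\item We connect each $s$ by a nondecreasing path to a point $(x,p)$ with $x\le s_1+\lambda/8$. See Sections~\ref{sec:heights} and~\ref{sec:join}.
\item Symmetrically, we connect a point $(x',p)$ with $x'\ge t_1-\lambda/8$ by a nondecreasing path to $t$.
\end{enumerate}
Since $s_1\le x\le x'\le t_1$, the two paths and the segment between them form an M-path from $s$ to $t$. The first step will cost $O(L\log L)|y|$ by Lemma~\ref{lem:stab}, and the other two will cost $O(L\log^2L)|y|+O(\|S\|)$ by Lemma~\ref{lem:join}. Theorem~\ref{thm:3d} follows from these two lemmas.

\subsection{Stabbing the Boxes}
\label{sec:stab}

Consider a pair of distance $\ell$. Let $r$ be the power of two with $r\le\ell<2r$, and let $\pi(0)=s,\dots,\pi(\ell)=t$ be the vertices of its random path. Choose $I$ uniformly from $\{\lfloor\ell/4\rfloor,\dots,\ell-\lfloor\ell/4\rfloor\}$, independently of $\pi$, and put $X=\pi(I)$. There are more than $\ell/2$ choices for $I$, so
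\begin{equation}\label{eq:X}
\Pr[X=v]\le2y(v)/r .
\end{equation}
The \emph{core} of the pair is the rectangle
\[
Q=\prod_{c=2,3}\bigl[\,q_{1/8}(X_c),\ -q_{1/8}(-X_c)\,\bigr]\subseteq[s_2,t_2]\times[s_3,t_3].
\]
Each of its four sides cuts off probability less than $1/8$. Hence $\Pr[(X_2,X_3)\in Q]\ge1/2$. We pierce the cores by the next lemma, which is proved in Appendix~\ref{sec:pierce}.

\begin{lemma}\label{lem:pierce}
Let $\mu$ be a weight function on $\Z^2$. Given axis-parallel rectangles with integer corners, sides at most $2^L$, and weight at least $1/2$ each, we can compute $O(|\mu|\log L)$ integer points that pierce all of them.
\end{lemma}

Group the pairs by $r$ and by $i=\lfloor s_1/r\rfloor$. The paths of group $(r,i)$ stay in the slab $ir\le x_1<(i+3)r$. Define
\[
\mu_{r,i}(p)=\frac2r\sum_{ir\le x<(i+3)r}y(x,p)\qquad\text{for }p\in\Z^2 .
\]
By~\eqref{eq:X}, every core of the group has weight at least $1/2$. We apply Lemma~\ref{lem:pierce} and add to $S$, for each piercing point $p$, the segment $[(i-1)r,(i+4)r]\times\{p\}$. As $\sum_i|\mu_{r,i}|\le6|y|/r$, each of the $L+1$ values of $r$ contributes length $O(|y|\log L)$. We have shown the following.

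\begin{lemma}\label{lem:stab}
We have $\|S\|=O(L\log L)|y|$. Every pair has an integer point $p$ in its core such that $S$ contains $[s_1-r,t_1+r]\times\{p\}$.
\end{lemma}

The statement of this lemma is invariant under the reflection $v\mapsto-v$, which turns $(s,t)$ into $(-t,-s)$. Thus the third step of the algorithm is the second step for the reflected instance, and we describe only the second.

\subsection{Choosing Heights}
\label{sec:heights}

For each pair, let $a=\max\{p_2-s_2,\,p_3-s_3\}$, and let $K$ be the largest integer with $2^K\le\max\{1,a/8\}$. Since $a\le\lambda\le\ell$, we have
\begin{equation}\label{eq:K}
0\le K\le L,\qquad 2^K\le r,\qquad 2^K-1\le a/8,\qquad a<16\cdot2^K .
\end{equation}
We split the pairs into two classes according to the coordinate that attains $a$. The second and third coordinates have played the same role so far, so we may assume that $a=p_2-s_2$ for all pairs. There is then room to round the first two coordinates of $s$, and we put
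\[
u_k=\up{(s_1,s_2)}{2^k}\qquad\text{for }0\le k\le K .
\]
Our goal is to choose nondecreasing heights for the points $u_1,\dots,u_K$ such that all pairs together use few different heights above each point.

A \emph{node} of \emph{level} $k\in\{1,\dots,L\}$ is a pair $(k,u)$ with $u\in2^k\Z^2$. For $k<L$, its \emph{parent} is $(k+1,\up{u}{2^{k+1}})$. Each terminal pair thus defines an ascending path $(1,u_1),\dots,(K,u_K)$ of nodes.

\begin{lemma}\label{lem:heights}
We can compute sets $A(k,u)\subseteq\Z$ with $2^k\sum_u|A(k,u)|=O(\log^2L)|y|$ for every $k$ and, for every pair, heights $z_k\in A(k,u_k)$ with
\[
s_3\le z_1\le\dots\le z_K\le p_3 .
\]
\end{lemma}
\begin{pf}
Let $m=\lfloor\log_2L\rfloor+1$ and $\eps=1/(8(m+1))$. Each node collects the nearby weight, sorted by height:
\[
\nu_{k,u}(z)=2^{-k}\sum_{w\in\Z^2:\ \|w-u\|_\infty\le2^{k+1}}y(w,z).
\]
Let $T(k,u)=T(\nu_{k,u},\eps)$. A point contributes to at most $25$ nodes of each level, so
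\begin{equation}\label{eq:T}
2^k\sum_u|T(k,u)|\le25\,|y|/\eps .
\end{equation}

\emph{Blocks.} For $\tau\in\{1,\dots,L\}$, let $2^j$ be the largest power of two that divides $\tau$. The \emph{block} of $\tau$ is the set of levels $\{\tau-2^j+1,\dots,\tau\}$. Blocks of equal size are disjoint, so each level lies in at most $m$ blocks. By the binary expansion of $K$, the set $\{1,\dots,K\}$ is a disjoint union of at most $m$ blocks.

\emph{Inheritance.} For each $\tau$, we define sets $A_\tau(k,u)$ for the levels $k$ of its block, from the top down. Put $A_\tau(\tau,u)=T(\tau,u)$. Now let $k<\tau$, and let $A'$ be the set already defined for the parent of $(k,u)$. For every $z\in T(k,u)$, we place in $A_\tau(k,u)$ the largest element of $A'$ that is at most $z$ and the smallest element of $A'$ that is at least $z$, as far as they exist. Then
\[
A_\tau(k,u)\subseteq A'\qquad\text{and}\qquad|A_\tau(k,u)|\le2\,|T(k,u)| .
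\]
These sets have the following property.
\begin{itemize}
\item[($*$)] If an interval $J$ meets the sets $T$ of the node $(k,u)$ and of all its ancestors up to level $\tau$, then $J$ meets $A_\tau(k,u)$.
\end{itemize}
For $k=\tau$ this is trivial. For $k<\tau$, the interval $J$ contains some $z\in T(k,u)$ and, by induction, some $z'\in A'$. One of the two elements selected for $z$ lies between $z$ and $z'$, and hence in $J$. This proves~($*$).

Let $A(k,u)$ be the union of the sets $A_\tau(k,u)$ over all blocks containing $k$. By~\eqref{eq:T},
\[
2^k\sum_u|A(k,u)|\le50\,m|y|/\eps=O(\log^2L)|y| .
\]

\emph{Assignment.} Fix a pair with $K\ge1$. For $1\le k\le K$, choose $I_k$ uniformly from $\{2^k,\dots,2^{k+1}-1\}$, independently of $\pi$, and let $Z_k$ be the height of $\pi(I_k)$. Since $I_K\le a/4-1\le\lfloor\ell/4\rfloor\le I$, we have
\[
s_3\le Z_1\le\dots\le Z_K\le X_3 .
\]
The first two coordinates of $\pi(I_k)$ differ from those of $u_k$ by less than $2^{k+1}$, and $\Pr[\pi(I_k)=v]\le2^{-k}y(v)$. Therefore
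\begin{equation}\label{eq:Z}
\Pr[Z_k=z]\le\nu_{k,u_k}(z)\qquad\text{for all }z .
\end{equation}

Partition $\{1,\dots,K\}$ into blocks $B_1,\dots,B_g$, listed in increasing order, with $g\le m$. If $B_i=\{\sigma,\dots,\tau\}$, let
\[
J_i=\bigl[\,q_{i\eps}(Z_\sigma),\ q_{(i+1)\eps}(Z_\tau)\,\bigr].
\]
For every $k\in B_i$, this interval contains $[q_{i\eps}(Z_k),q_{(i+1)\eps}(Z_k)]$. By \eqref{eq:quant} and~\eqref{eq:Z}, we get $\nu_{k,u_k}(J_i)\ge\eps$, so $J_i$ meets $T(k,u_k)$. By~($*$), the interval $J_i$ contains an element $z$ of $A_\tau(\sigma,u_\sigma)$. As the sets are nested, $z\in A_\tau(k,u_k)$ for all $k\in B_i$. We put $z_k=z$ for all these $k$.

Monotonicity of quantiles gives $s_3\le\min J_1$ and $\max J_i\le\min J_{i+1}$. Finally, $(g+1)\eps\le1/8$ and $p$ lies in the core, so $\max J_g\le q_{1/8}(X_3)\le p_3$.
\end{pf}

\subsection{Reaching the Stabbing Segments}
\label{sec:join}

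The height $z_k$ may exceed $s_3$ by much more than $2^k$. In that case there is room to round the height as well. We therefore define the \emph{hubs} of a pair by
\[
h_0=s\qquad\text{and}\qquad h_k=\bigl(u_k,\ \min\{z_k,\up{s_3}{2^k}\}\bigr)\quad\text{for }1\le k\le K .
\]
They satisfy $h_0\le h_1\le\dots\le h_K$ and $h_k-s\in[0,2^k)^3$.

Let $H_k$ be the set of the hubs $h_k$ of all pairs with $K\ge k$. Each of them has the form $\up{s}{2^k}$ or $(u_k,z_k)$. Lemma~\ref{lem:count} counts the first kind and Lemma~\ref{lem:heights} the second. Hence
\begin{equation}\label{eq:H}
\sum_{k=0}^L2^k|H_k|=O(L\log^2L)|y| .
\end{equation}

For every $(u,z)\in H_k$, we build an M-path from $(u,z)$ to $(\up{u}{2^{k+1}},z)$ and extend it upwards by $2^{k+1}$. This costs at most $4\cdot2^k$. For every pair with $h_k=(u,z)$ and $k<K$, the path passes through $h_{k+1}$. So all terminals $s$ are connected to their last hubs $h_K$ at a total cost of $O(L\log^2L)|y|$.

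It remains to connect $h_K$ to the point $(x,p)$, where $x=\up{s_1}{2^K}$. By~\eqref{eq:K}, we have $x\le s_1+\lambda/8$. Both points lie in the plane $x_1=x$. By~\eqref{eq:K} and Lemma~\ref{lem:heights}, $h_K\le(x,p)$, and their coordinates differ by less than $16\cdot2^K$. A separate path for every combination of a hub and a segment could be too expensive. We let the two ends meet by planarity instead.

Fix $K$ and $x\in2^K\Z$, and consider the pairs with these two values. Let $W$ be the set of their points $p$. In the plane $x_1=x$, we build the following.
\begin{itemize}
\item From each of their last hubs, two \emph{arms} of length $16\cdot2^K$, in the positive $x_2$- and $x_3$-directions.
\item From each $p\in W$, a nonincreasing \emph{staircase}. It visits $p=\down{p}{1},\down{p}{2},\dots,\down{p}{2^K}$ and then descends by $16\cdot2^K$ in the $x_3$-direction. The step from a point $w\in2^k\Z^2$ to $\down{w}{2^{k+1}}$ follows a fixed M-path, of length at most $2^{k+1}$.
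\end{itemize}
The staircase of a pair starts in the closed quadrant of points that are at least $h_K$, and it ends below that quadrant. So it meets the boundary of the quadrant at a point between $h_K$ and $(x,p)$. This point lies on an arm of $h_K$. Following the arm, and then the staircase backwards, gives the required nondecreasing path.

The arms cost $O(\sum_K2^K|H_K|)$ in total. To bound the staircases, let $n_k(W)$ be the number of distinct points $\down{p}{2^k}$ with $p\in W$, and let $\beta_j(W)=n_j(W)-n_{j+1}(W)$. Since $n_k=n_K+\sum_{k\le j<K}\beta_j$, the staircases for $(K,x)$ have total length at most
\begin{equation}\label{eq:stair}
16\cdot2^Kn_K(W)+\sum_{k<K}2^{k+1}n_k(W)\ \le\ 18\cdot2^Kn_K(W)+\sum_{j<K}2^{j+2}\beta_j(W).
\end{equation}
Every point counted by $n_K(W)$ lies within $L_\infty$-distance $17\cdot2^K$ of a hub of $H_K$ in the same plane, and each hub is that close to only $O(1)$ such points. Summed over all $(K,x)$, the first term on the right is therefore $O(\sum_K2^K|H_K|)$.

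For the second term, observe that $\beta_j(W)$ is a sum over the occupied grid cells of width $2^{j+1}$, each contributing its number of occupied quarters minus one. Hence $\beta_j$ does not decrease when points are added. For $\xi\in\Z$, let $S_\xi$ be the set of points $p$ with $(\xi,p)\in S$. By Lemma~\ref{lem:stab} and $2^K\le r$, we have $W\subseteq S_\xi$ whenever $x\le\xi<x+2^K$. Thus
\[
\beta_j(W)\le2^{-K}\sum_{x\le\xi<x+2^K}\beta_j(S_\xi).
\]
For fixed $K$, these ranges of $\xi$ are disjoint. Summed over all $(K,x)$, the second term of~\eqref{eq:stair} is at most
\[
\sum_\xi\sum_j\beta_j(S_\xi)\sum_{K>j}2^{j+2-K}\ \le\ 4\sum_\xi\sum_j\beta_j(S_\xi)\ \le\ 4\sum_\xi|S_\xi|\ \le\ 8\,\|S\|,
\]
because the sum over $j$ telescopes. Together with~\eqref{eq:H}, this gives the last ingredient of Theorem~\ref{thm:3d}.

\begin{lemma}\label{lem:join}
We can compute a network of length $O(L\log^2L)|y|+O(\|S\|)$ that contains, for every pair, a nondecreasing path from $s$ to a point $(x,p)$ with $x\le s_1+\lambda/8$.
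\end{lemma}

\section{Lifting to Higher Dimensions}
\label{sec:lift}

We now turn to our main result.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, GMMN in $\R^d$ has a deterministic polynomial-time approximation algorithm with ratio $O(\log^{d-2}n\,(\log\log n)^2)$. For an $L$-instance $R$, we can compute a solution of length $O(L^{d-2}\log^2L)\cdot\lp(R)$.
\end{theorem}

The first statement follows from the second by Lemma~\ref{lem:scale} and~\eqref{eq:lp}. The second follows from Theorem~\ref{thm:3d} by $d-3$ applications of Lemma~\ref{lem:lift} below. Since $n$ terminals form fewer than $n^2$ pairs, the same ratio holds for MMN with $n$ terminals.

\subsection{Removing One Dimension}

\begin{lemma}\label{lem:lift}
Let $d\ge2$ and $\rho\ge1$. If $L$-instances in $\Z^{d-1}$ can be solved within $\rho$ times their LP value, then $L$-instances in $\Z^d$ can be solved within $O(\rho L)$ times their LP value.
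\end{lemma}
\begin{pf}
Let $y$ be an optimum fractional network. By splitting into constantly many classes, we may assume that every pair satisfies $s\le t$ and that its last side $\sigma=t_d-s_d$ is shortest. Let $\delta$ be the largest power of two with $\delta\le\max\{1,\sigma/4\}$. Then $\sigma<8\delta$, and the distance of the pair is at least $\delta$. Put $s'=\up{s}{\delta}$ and $t'=\down{t}{\delta}$. Either $\delta=1$ or all sides are at least $4\delta$, so $s\le s'\le t'\le t$.

We write $\bar v$ for a point $v$ without its last coordinate. For each $\delta$ and $i\in\Z$, take the pairs that have this value of $\delta$ and satisfy $s'_d=i\delta$. Their images $(\bar s'/\delta,\bar t'/\delta)$ form an $L$-instance $R_{\delta,i}$ in $\Z^{d-1}$. Our network has three parts.
\begin{enumerate}
\item We connect $s$ to $s'$ through the points $\up{s}{1},\up{s}{2},\dots,\up{s}{\delta}$. The step from $w\in2^k\Z^d$ to $\up{w}{2^{k+1}}$ follows a fixed M-path, of length at most $d2^k$. We connect $t$ to $t'$ symmetrically.
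\item We solve each $R_{\delta,i}$, scale the solution by $\delta$, and place it in the hyperplane $x_d=i\delta$.
\item From each $t'$, we draw a segment of length $8\delta$ in the negative $x_d$-direction.
\end{enumerate}
The network contains an M-path that visits $s$, $s'$, $(\bar t',s'_d)$, $t'$, and $t$ in this order. By Lemma~\ref{lem:count}, the first part costs $O(|y|)$ for each $k$, and the third part costs $O(|y|)$ for each $\delta$. As $k$ and $\delta$ take at most $L+1$ values each, it suffices to prove, for every $\delta$, that
\begin{equation}\label{eq:sub}
\delta\sum_i\lp(R_{\delta,i})=O(|y|).
\end{equation}

Fix $\delta$. For $w\in\Z^{d-1}$, let
\[
U_{i,w}=\{v\in\Z^d:\ \|\bar v-\delta w\|_\infty\le2\delta,\ |v_d-i\delta|\le8\delta\}
\qquad\text{and}\qquad y_i(w)=y(U_{i,w})/\delta .
\]
A point lies in at most $17\cdot5^{d-1}$ of these sets. So \eqref{eq:sub} follows if $y_i$ is a fractional network for $R_{\delta,i}$.

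Take a pair that contributes to $R_{\delta,i}$, and let $\pi$ be its random path. Map each vertex $v$ of $\pi$ to the point $\varphi(v)\in\Z^{d-1}$ with coordinates $\max\{\lfloor v_c/\delta\rfloor,\,s'_c/\delta\}$. Consecutive vertices have equal or adjacent images, so we obtain an M-path in the grid from $\bar s'/\delta$ to $\bar t'/\delta$. Moreover, $\|\bar v-\delta\varphi(v)\|_\infty<\delta$.

Suppose that the image visits $w=\varphi(v)$. At least $\delta$ vertices of $\pi$ are within distance $\delta$ of $v$. All of them lie in $U_{i,w}$, because their last coordinates and $i\delta$ belong to $[s_d,t_d]$. Hence the image visits $w$ with probability at most $\mathrm{E}\,|\pi\cap U_{i,w}|/\delta\le y_i(w)$.
\end{pf}

\subsection{Oblivious Routing}

An \emph{oblivious rule} assigns an M-path to every pair of points of $\Z^d$ in advance. Its solution to an instance is the union of the paths of the given pairs. In particular, such a rule can serve pairs that arrive online.

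In the proof of Lemma~\ref{lem:lift}, the fractional network appears only in the analysis. If the instances $R_{\delta,i}$ are solved by an oblivious rule, then the path of each pair depends on that pair alone. In dimension one, every pair has only one M-path, and the union of these paths has length at most $\lp(R)$. Applying the lemma $d-1$ times gives the upper bound in the next theorem. The lower bound is proved in Appendix~\ref{sec:tight}.

\begin{theorem}\label{thm:obl}
For every fixed $d\ge2$, some deterministic oblivious rule has ratio $O(L^{d-1})$ on $L$-instances. Every oblivious rule, even a randomized one, has ratio $\Omega(L^{d-1})$.
\end{theorem}

\section{Conclusion and Open Problems}

We have lowered the exponent of $\log n$ in the ratio for GMMN from $d+1$ to $d-2+o(1)$ for all $d\ge3$. For oblivious rules on the grid, the exact exponent is $d-1$.

We have no matching lower bound for general algorithms, or for the integrality gap. In particular, we do not know whether 3D-GMMN can be approximated within $o(\log n)$. Any progress in one dimension would carry over to all higher ones, because Lemma~\ref{lem:lift} also holds with $\opt$ in place of the LP value. Indeed, if $y$ comes from an optimum grid solution, then the image paths in its proof are deterministic and visit $O(|y|/\delta)$ vertices in total. For example, a planar ratio $\rho$ yields ratio $O(\rho\log^{d-2}n)$ in dimension $d$.

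Our 3D algorithm pays for the same fractional weight once on every scale. Avoiding this seems to be the main obstacle to a smaller exponent.

\appendix

\section{Piercing Heavy Rectangles}
\label{sec:pierce}

We prove Lemma~\ref{lem:pierce}. In the spirit of~\cite{AES,Ezr}, we replace the rectangles by a small family of canonical ones. We then pierce this family greedily. We may assume that there is at least one rectangle, so $|\mu|\ge1/2$.

Let $Q$ be one of the rectangles. For $c=1,2$, choose $j_c\in\{0,\dots,L\}$ such that the number of integers in the $c$-th interval of $Q$ lies in $[2^{j_c},2^{j_c+1})$. Then $Q$ contains a point $o\in2^{j_1}\Z\times2^{j_2}\Z$, and $Q$ lies in the \emph{frame}
\[
F=\{v:\ |v_c-o_c|<2^{j_c+1}\text{ for }c=1,2\}.
\]
For fixed $j_1$ and $j_2$, a point lies in at most $16$ frames. With $\Lambda=(L+1)^2$, we get $\sum_F\mu(F)\le16\Lambda|\mu|$.

We first select the centers of all frames of weight at least $\Lambda$. These are at most $16|\mu|$ points, and they pierce all rectangles that belong to these frames.

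For every other frame $F$, let $\mu_1$ and $\mu_2$ be the marginals of the restriction of $\mu$ to $F$. The sets $T_c=T(\mu_c,1/16)$ have at most $16\mu(F)$ elements each. The $c$-th interval of a rectangle with frame $F$ meets $T_c$, and we shrink it to the convex hull of its points in $T_c$. Each of the four strips removed from the rectangle has weight less than $1/16$. So the shrunken rectangle has weight at least $1/4$. The number of distinct shrunken rectangles is at most
\[
\sum_{F:\ \mu(F)<\Lambda}(16\mu(F))^4\le16^5\Lambda^4|\mu| .
\]

By averaging, every subfamily of the shrunken rectangles has a point that pierces at least a fraction $1/(4|\mu|)$ of it. We repeatedly select such a point for the rectangles not yet pierced. After $\lceil4|\mu|\ln(16^5\Lambda^4)\rceil$ rounds, at most $|\mu|$ rectangles are left, and we pierce them one by one. In total we use $O(|\mu|\log L)$ points. \qed

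\section{Running Time}
\label{sec:time}

The box of a pair in an $L$-instance contains at most $(2^L+1)^d$ grid points. Hence the linear program has size polynomial in $n$ and $2^L$, and $2^L=O(n^2)$ by Lemma~\ref{lem:scale}.

The algorithm never samples a path. If $v$ has distance $i$ from $s$, then $\Pr[\pi(i)=v]$ is the flow of the pair through $v$. So the distributions of $X$ and $Z_k$, and their quantiles, can be computed exactly from the flow.

The sets $A_\tau(k,u)$ are needed only along the paths of the pairs that use the block of $\tau$. These paths contain at most $nL$ nodes. A call of Lemma~\ref{lem:pierce} involves at most $n$ rectangles and $n$ frames, and each greedy step searches the support of $\mu$. In Lemma~\ref{lem:lift}, every pair is passed to exactly one subinstance. Thus the whole algorithm is deterministic and runs in polynomial time for fixed $d$.

\section{Tightness of the Bound for Oblivious Rules}
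\label{sec:tight}

We prove the lower bound of Theorem~\ref{thm:obl}. The argument uses the dyadic boxes around a random point and is related to lower bounds for Steiner transitive-closure spanners~\cite{BBG}.

Let $L$ be large, $M=\lfloor L/3\rfloor$, and $D=4^M$. Choose $u$ uniformly from $\{0,\dots,2^M-1\}^{d-1}$. For each $j\in\{0,\dots,M\}^{d-1}$, let
\[
Q_j=\prod_{c=1}^{d-1}\bigl[\,\down{u_c}{2^{j_c}},\ \down{u_c}{2^{j_c}}+2^{j_c}-1\,\bigr].
\]
The instance has one pair for each $j$, formed by the lowest and the highest corner of $[0,D]\times Q_j$. This is an $L$-instance. All pairs can share the segment $[0,D]\times\{u\}$, so
\[
\opt\le D+(M+1)^{d-1}\,d\,2^M\le2D .
\]

Fix a deterministic oblivious rule. There are finitely many possible pairs. So, for all but finitely many $x\in(0,D)$, each of their paths meets the hyperplane $x_1=x$ in a single point. Fix such an $x$, and let $(x,p_j)$ be this point for pair $j$. Then $p_j\in Q_j$, and $p_j$ is determined by $Q_j$.

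Let $j\ne j'$ and $k=\|j-j'\|_\infty$. By symmetry, assume that $j_c-j'_c=k$ for some $c$. Given $Q_j$, the $c$-th interval of $Q_{j'}$ is uniform among $2^k$ disjoint intervals. Hence
\[
\Pr[p_j=p_{j'}]\le\Pr[p_j\in Q_{j'}]\le2^{-k}.
\]
Let $m_j$ be the number of indices $j'$ with $p_{j'}=p_j$. Then $\mathrm{E}\,m_j\le C$, where $C=\sum_{w\in\Z^{d-1}}2^{-\|w\|_\infty}$ depends only on $d$. The number of distinct points $p_j$ equals $\sum_j1/m_j$. By Jensen's inequality, its expectation is at least $(M+1)^{d-1}/C$.

Integrating over $x$ shows that the expected length of the rule's network is at least $D(M+1)^{d-1}/C$. A randomized rule is a distribution over deterministic ones, so the same bound holds for it. For some $u$, the expected length is therefore $\Omega(L^{d-1})\cdot\opt$. \qed

\end{document}
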